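# Dynamical convexity of the Euler two-centre problem from a 2×2 determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Kim proved that, below the critical energy, the universal cover of the regularized energy hypersurface of the Euler problem of two fixed centres is dynamically convex. We give a short proof for all mass ratios and both primaries at once. The transverse linearized flow is measured by a complex 2×2 determinant. After separation of variables, this determinant is a product of two factors, each winding positively. The same computation gives the exact indices of the collision orbits.

## 1. Introduction

The Euler problem has Hamiltonian
$$
H(q,p)=\frac{|p|^2}{2}-\frac{m}{|q-\frac12|}-\frac{1-m}{|q+\frac12|},\qquad q\in\mathbb C\setminus\{\pm\tfrac12\},\quad 0<m<1 .
$$
Its critical value is $c_J=-1-2\sqrt{m(1-m)}$. For $c<c_J$, the level $H^{-1}(c)$ has one component around each primary. Regularizing collisions turns each component into $\mathbb{RP}^3$.

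We write $\mu_{CZ}$ for the lower semicontinuous Conley–Zehnder index of Hofer, Wysocki and Zehnder [HWZ]. Periodic orbits may be degenerate or multiply covered.

**Theorem 1** (Kim [K1, Theorem 1.3]). *For every $m\in(0,1)$ and $c<c_J$, the universal cover of each component of the regularized energy hypersurface is dynamically convex: every periodic Reeb orbit has $\mu_{CZ}\ge3$.*

### Previous work

Kim treats the two primaries separately. For the lighter one he uses the convexity theorem of [K2]. That convexity fails for the heavier one near $c_J$. There he uses elliptic integrals, monotonicity of the rotation function, and continuation along families of tori.

The shortest earlier route that I know is toric. One separates variables and constructs action–angle coordinates that extend smoothly over the equilibria of the two factors. One then applies the theorem of Gutt, Hutchings and Ramos [GHR] that strictly monotone toric domains in $\mathbb R^4$ are dynamically convex. Tang [T], following Frauenfelder's work on the Stark problem [F], takes this route for the Lagrange problem. Using Pinzari's theorem [P], Tang also identifies the Euler problem with a concave toric domain.

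Closest in spirit to this note is the work of de Paulo, Kim, Salomão and Schneider [PKSS]. They compute indices in the quaternion frame, and their study of decoupled mechanical systems shows in particular that every regular level has all indices at least 2. Kim [K3] computes indices by projecting that frame to a coordinate plane.

### What is new

The contribution is the proof in Section 3. It writes the quaternion frame as a determinant, which factors on explicit linearized solutions. The theorem then follows from additivity of the argument under multiplication.

The only quoted input is the definition of the index by winding numbers. The proof needs no action–angle coordinates, normal form, toric criterion, convexity, continuation or period estimate. The separation of variables in Section 2 is classical. I do not claim as new the general fact that two decoupled nondegenerate wells give a dynamically convex level, since the toric route also yields it.

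Section 4 is not needed for Theorem 1. It records the exact indices of the collision orbits, correcting the formulas in [K1, Theorem 1.2], and shows that exactly one orbit has index 3.

## 2. Two potential wells

The map $q\mapsto -q$ exchanges $m$ and $1-m$. It therefore suffices to treat the component around $q=\frac12$, for every $m\in(0,1)$. Put $h=-c$ and $\delta=2m-1$. The hypothesis $c<c_J$ reads
$$
h-1>2\sqrt{m(1-m)}. \tag{1}
$$
In particular $h>1>|\delta|$.

Use elliptic coordinates $q=\frac12\cosh x$, where $x=x_1+ix_2$, with conjugate momenta $y_1,y_2$. Then
$$
|q\mp\tfrac12|=\tfrac12(\cosh x_1\mp\cos x_2),\qquad |dq/dx|^2=|q-\tfrac12|\,|q+\tfrac12| .
$$
Hence $|dq/dx|^2(H-c)=K-m$, where
$$
K=\tfrac12y_1^2+V_1(x_1)+\tfrac12y_2^2+V_2(x_2),
$$
$$
V_1(s)=\tfrac h4\sinh^2s-\tfrac12(\cosh s-1),\qquad V_2(s)=\tfrac h4\sin^2s+\tfrac\delta2(1-\cos s).
$$
The derivatives are
$$
V_1'(s)=\tfrac12\sinh s\,(h\cosh s-1),\qquad V_2'(s)=\tfrac12\sin s\,(h\cos s+\delta).
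$$
Let $\beta=\arccos(-\delta/h)\in(0,\pi)$. Both $V_1$ on $\mathbb R$ and $V_2$ on $(-\beta,\beta)$ satisfy
$$
sV_j'(s)>0\ \text{ for } s\neq0,\qquad V_j''(0)>0. \tag{2}
$$
Moreover $V_j(0)=0$, $V_1(s)\to\infty$ as $|s|\to\infty$, and by (1)
$$
V_2(\pm\beta)-m=\frac{(h-1)^2-4m(1-m)}{4h}>0 .
$$
So along every ray from the origin in $\{|x_2|<\beta\}\subset\mathbb R^4$, the function $K$ increases from $0$, with positive derivative, and passes the value $m$. Thus
$$
\Sigma=\{K=m,\ |x_2|<\beta\}
$$
is a star-shaped three-sphere.

The lines $x_2=\pm\beta$ map to a curve that separates the primaries and misses the Hill region. Also $q-\frac12=\zeta^2$, where $\zeta=\sinh(x/2)$ is a holomorphic coordinate on the strip between these lines. So $\Sigma$ is the Levi-Civita regularization of our component. It is the universal cover of $\Sigma/\{\pm1\}\cong\mathbb{RP}^3$, and it is the model used in [K1].

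Let $\omega=\sum dy_j\wedge dx_j$, and let $X$ be the Hamiltonian vector field of $K$. Since $\Sigma$ is star-shaped, $\frac12\sum(y_j\,dx_j-x_j\,dy_j)$ restricts to a contact form whose Reeb field is a positive multiple of $X$.

## 3. Proof of Theorem 1

From here on, the only property of the potentials that the proof uses is (2).

### The definition of the index

For a path $f:[0,T]\to\mathbb C\setminus\{0\}$, let $\operatorname{wind}f\in\mathbb R$ be the total change of its argument divided by $2\pi$. Thus $\operatorname{wind}(fg)=\operatorname{wind}f+\operatorname{wind}g$.

Identify the contact planes with $T\Sigma/\mathbb RX$, and trivialize this bundle symplectically over all of $\Sigma$. Along a $T$-periodic orbit, the nonzero solutions of the linearized flow on this bundle become paths in $\mathbb C\setminus\{0\}$. Their windings fill an interval $I=[\Delta_-,\Delta_+]$ of length less than $\frac12$.

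For small $\varepsilon>0$, the index is $2k$ if $I-\varepsilon$ contains the integer $k$, and $2k+1$ if $I-\varepsilon\subset(k,k+1)$. Equivalently,
$$
\mu_{CZ}=\lceil\Delta_-\rceil+\lceil\Delta_+\rceil-1. \tag{3}
$$
This is the standard geometric description of the index of [HWZ], valid also for degenerate orbits; see [H, §2] or [PKSS, §2.2].

A positive time change only reparametrizes the linearized flow on $T\Sigma/\mathbb RX$. We may therefore use the flow of $X$, and the choice of compatible contact form does not matter.

### The determinant

Put
$$
z_j=y_j+ix_j,\qquad a_j=y_j+iV_j'(x_j).
$$
Then $\omega$ is the standard symplectic form of $\mathbb C^2$, the gradient of $K$ is $a=(a_1,a_2)$, and Hamilton's equations are $\dot z_j=ia_j$. Define
$$
D(v)=\det(a,v)=a_1v_2-a_2v_1 .
$$
The map $v\mapsto|a|^{-1}\big(\bar a_1v_1+\bar a_2v_2,\ D(v)\big)$ is unitary. It sends $T\Sigma$ onto $i\mathbb R\times\mathbb C$ and $X=ia$ to $(i|a|,0)$. Hence $D/|a|$ is a global symplectic trivialization of $T\Sigma/\mathbb RX$. The windings in (3) are thus the numbers $\operatorname{wind}D(v)$, where $v$ is a linearized solution tangent to $\Sigma$ and not parallel to $X$.

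### Each factor winds positively

Let $(z_1,z_2)$ be a $T$-periodic orbit on $\Sigma$. The two equations are decoupled, and each has an equilibrium at $0$. So each $z_j$ vanishes either identically or nowhere.

If $z_j$ vanishes nowhere, then (2) gives
$$
\frac{d}{dt}\arg z_j=\operatorname{Re}\frac{a_j}{z_j}=\frac{y_j^2+x_jV_j'(x_j)}{|z_j|^2}>0 .
$$
Hence $n_j:=\operatorname{wind}z_j$, the number of oscillations of $x_j$, is a positive integer. The same inequality says that the loop $a_j/z_j$ stays in the right half-plane. Therefore
$$
\operatorname{wind}a_j=n_j\ge1 .
$$

**Case 1: neither $z_1$ nor $z_2$ vanishes.** Since the equations are decoupled, $v=(0,\dot z_2)=(0,ia_2)$ is a linearized solution. It is tangent to $\Sigma$, and
$$
D(v)=i\,a_1a_2 .
$$
So $I$ contains the integer $n_1+n_2$. As $I$ has length less than $\frac12$, formula (3) gives
$$
\mu_{CZ}\ge2(n_1+n_2)-1\ge3. \tag{4}
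$$

**Case 2: $z_2\equiv0$.** Now $a_2\equiv0$, and $z_1$ vanishes nowhere. Let $u$ be any nonzero solution of $\ddot u=-V_2''(0)u$, and put $w=\dot u+iu$. Then $v=(0,w)$ is a linearized solution tangent to $\Sigma$, and
$$
D(v)=a_1w .
$$
These $v$ represent all nonzero solutions in $T\Sigma/\mathbb RX$. The point $w$ moves counterclockwise on an ellipse, making one turn in each period $\tau=2\pi/\sqrt{V_2''(0)}$. Hence $\lceil\operatorname{wind}w\rceil=\lceil T/\tau\rceil$, and (3) gives
$$
\mu_{CZ}=2n_1+2\lceil T/\tau\rceil-1\ge3. \tag{5}
$$

The case $z_1\equiv0$ is symmetric. This proves Theorem 1. ∎

## 4. Complement: exact indices

For $0<e\le m$, let $\tau_j(e)$ be the minimal period of the oscillator $\frac12y_j^2+V_j(x_j)$ at energy $e$, in the well of Section 2. Put $\tau_j(0)=2\pi/\sqrt{V_j''(0)}$.

The circles $\Sigma\cap\{z_1=0\}$ and $\Sigma\cap\{z_2=0\}$ doubly cover the interior and exterior collision orbits $\gamma_{\rm int},\gamma_{\rm ext}\subset\mathbb{RP}^3$. Their rotation numbers in the sense of [K1] are
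$$
R_{\rm int}=\frac{\tau_2(m)}{\tau_1(0)},\qquad R_{\rm ext}=\frac{\tau_2(0)}{\tau_1(m)} .
$$

**Theorem 2.** *Let $c<c_J$ and $N\ge1$.*

(a) *The even iterates of the collision orbits have indices*
$$
\mu_{CZ}(\gamma_{\rm int}^{2N})=2N+2\lceil NR_{\rm int}\rceil-1,\qquad
\mu_{CZ}(\gamma_{\rm ext}^{2N})=2N+2\lceil N/R_{\rm ext}\rceil-1 .
$$
*They are nondegenerate exactly when $NR_{\rm int}\notin\mathbb Z$ and $N/R_{\rm ext}\notin\mathbb Z$, respectively.*

(b) *The lift of $\gamma_{\rm ext}^2$ is nondegenerate and has index $3$. Every other periodic orbit on $\Sigma$ has index at least $5$.*

Part (b) needs one inequality, which [K1] attributes, for the invariant tori, to Contopoulos [C]. We prove it by the classical half-angle substitutions.

**Lemma 3.** *If $e_1,e_2\ge0$ and $e_1+e_2=m$, then $\tau_1(e_1)<\tau_2(e_2)$.*

*Proof.* Put $A=h-1+2e_1=h+\delta-2e_2$. In the variables $u_1=\tanh(x_1/2)$ and $u_2=\tan(x_2/2)$, the two energy equations become
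$$
2\dot u_1^2=e_1-Au_1^2+(e_1-1)u_1^4,\qquad 2\dot u_2^2=e_2-Au_2^2+(e_2-\delta)u_2^4 .
$$
Set
$$
\kappa_1=e_1(e_1-1)\le0,\qquad \kappa_2=e_2(e_2-\delta)=\kappa_1+m(1-m).
$$
By (1), $A^2>4m(1-m)\ge4\kappa_2>4\kappa_1$. So the numbers $\alpha_j=\frac12\big(A+\sqrt{A^2-4\kappa_j}\big)$ satisfy $\alpha_1>\alpha_2>A/2>0$.

If $e_j>0$, then $U=u_j/\sqrt{e_j}$ obeys
$$
2\dot U^2=1-AU^2+\kappa_jU^4=(1-\alpha_jU^2)\big(1-(A-\alpha_j)U^2\big),
$$
so it oscillates between $\pm\alpha_j^{-1/2}$. Substituting $U=\alpha_j^{-1/2}\sin\theta$ gives
$$
\tau_j(e_j)=4\sqrt2\int_0^{\pi/2}\frac{d\theta}{\sqrt{\alpha_j(1+\sin^2\theta)-A\sin^2\theta}} .
$$
This also holds if $e_j=0$, because then $\alpha_j=A=2V_j''(0)$. The integral is strictly decreasing in $\alpha_j$. ∎

*Proof of Theorem 2.* The orbit $\gamma_{\rm ext}^{2N}$ lifts to an orbit as in Case 2, with $n_1=N$ and $T=N\tau_1(m)$. Thus $T/\tau=N/R_{\rm ext}$, and (5) gives the index. The transverse return map is $w(0)\mapsto w(T)$. It has eigenvalue 1 exactly when $T/\tau\in\mathbb Z$. The interior orbit is symmetric, which proves (a).

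Lemma 3 gives $R_{\rm ext}>1$ and $R_{\rm int}>1$. By (a), $\gamma_{\rm ext}^2$ is nondegenerate of index 3, and all other even iterates of the two collision orbits have index at least 5.

Every remaining orbit falls under Case 1, with $T=n_1\tau_1(e_1)=n_2\tau_2(e_2)$. Lemma 3 forces $n_1>n_2\ge1$, and (4) gives $\mu_{CZ}\ge5$. ∎

**Comparison with [K1].** Theorem 1.2 of [K1] (arXiv version) states the indices as $2\lceil2NR_{\rm int}\rceil-1$ and $2\lceil2N/R_{\rm ext}\rceil-1$. Since both rotation numbers exceed 1, these differ from Theorem 2(a) for all large $N$. The discrepancy has two sources.

- That computation uses the constant coordinate frame of the resting oscillator. The identity $D(v)=a_1w$ shows that this frame turns once per period relative to a global frame.
- It follows the orbit for $2N$ periods on $\Sigma$, whereas $\gamma^{2N}$ lifts to $N$ periods.

For the interior orbit, the effect is to replace $N+NR_{\rm int}$ by $2NR_{\rm int}$, and similarly for the exterior orbit. The second point also affects the nondegeneracy conditions stated there. Kim's conclusions that $\gamma_{\rm ext}^2$ is nondegenerate of index 3 and that $\Sigma$ is dynamically convex are correct, as shown above.

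In [K1], uniqueness of the index-3 orbit is derived from the Dullin–Montgomery monotonicity conjecture, later proved in [P]. The proof of Theorem 2(b) does not need it.
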